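# A short proof that rational surfaces have arbitrarily large moduli of real forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bot and Dubouloz proved that the minimal resolution $\tilde X_n$ of the conic bundle $u^2+v^2=t^{2n+1}w^2$ has an algebraic family of pairwise non-isomorphic real forms parametrised by $\mathbb R^{n-1}$, with trivially fibred real locus. We give a short proof by blowing up non-real points of the single smooth surface $u^2+v^2=tw^2$. The same proof gives $2n-3$ parameters. It also shows that the fixed threefold $\tilde X_2\times\mathbb A^1$ has families of pairwise non-isomorphic real forms of every dimension, which answers a question of theirs.

## 1. Introduction

Varieties and morphisms are defined over $\mathbb R$ unless we say otherwise. A *relative real form* of a variety $V$ over $T$ is a morphism $\mathcal V\to T$ together with a $T_{\mathbb C}$-isomorphism $\mathcal V_{\mathbb C}\cong (T\times V)_{\mathbb C}$. A *birational diffeomorphism* is a birational map of smooth varieties which, together with its inverse, is defined at all real points. Put
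$$X_n=\{u^2+v^2=t^{2n+1}w^2\}\subset\mathbb A^1\times\mathbb P^2,$$
and let $\tilde X_n$ be its minimal resolution.

### Known results

Lesieutre [L] found the first projective variety with infinitely many real forms. Rational affine examples of dimension at least four are due to Dubouloz, Freudenburg and Moser-Jauslin [DFM], and a rational projective surface to Dinh, Oguiso and Yu [DOY]. Bot [B] found a rational affine surface with a one-parameter family of real forms.

Bot and Dubouloz [BD] obtained moduli of arbitrarily large dimension. Their main theorem [BD, Theorem 3], with its refinement for $\tilde X_n$ in [BD, Proposition 3.11], is the case $m=n-1$ of the following statement. Theirs is the only earlier proof I know of.

**Theorem A.** *Let $n\ge2$ and $1\le m\le 2n-3$. There is a quasi-projective relative real form $h:\mathcal Y\to\mathbb A^m$ of $\tilde X_n$ with the following properties.*

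*(a) The fibres of $h$ over real points are pairwise non-isomorphic.*

*(b) Over $\mathbb A^m$, the variety $\mathcal Y$ is birationally diffeomorphic to $\mathbb A^m\times\mathbb A^2$ and to $\mathbb A^m\times\tilde X_n$. In particular, $\mathcal Y(\mathbb R)\to\mathbb R^m$ is diffeomorphic to the trivial bundle $\mathbb R^m\times\mathbb R^2\to\mathbb R^m$.*

They deduce a version in every dimension $d\geq 2$, for a smooth rational variety that depends on $m$ [BD, Theorem 4]. They ask whether one fixed smooth quasi-projective variety can have moduli of real forms of unbounded dimension. The next statement contains their theorem and answers this question.

**Theorem B.** *Let $d\ge2$ and $m\ge1$. Put $V=\tilde X_{m+1}$ if $d=2$, and $V=\mathbb A^{d-2}\times\tilde X_2$ if $d\ge3$. There is a relative real form of $V$ over $\mathbb A^m$ whose fibres over real points are pairwise non-isomorphic and are all birationally diffeomorphic to $\mathbb A^d$.*

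In §4 we also recover their version of Theorem A for the singular surface $X_n$. The general results on functors in [BD, Theorems 1 and 2] are a separate matter, and are neither used nor reproved here.

### What is new

The main contribution is the proof of Theorem A. The bound $2n-3$, and the fact that $V$ is independent of $m$ for $d\ge3$, are by-products.

The proof in [BD] computes the complex automorphism group of $\tilde X_n$ and builds the family by Galois descent from explicit matrix cocycles. It separates their classes using an exact sequence in non-abelian cohomology. It then proves (b) by analysing the resolution of a birational map. The higher-dimensional case uses the Iitaka–Fujita cancellation theorem.

We need none of these steps. The singular fibre of $\tilde X_n$ is a chain of curves. Contracting its interior gives $X_n$, as in [BD]. We instead contract it from both ends, which gives the smooth surface $X_0$. So $\tilde X_n$ is a blow-up of $X_0$ along two conjugate jets of curves, and we get real forms by moving these jets.

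- The jets contain no real points, so the real locus does not change.
- Over $\mathbb C$, two unipotent substitutions move the jets back to standard position.
- Over $\mathbb R$, the automorphisms of $X_0$ are just the linear similarities of the Euclidean plane, so the jets have moduli.

**Credit.** Blowing up conjugate points and reducing real isomorphisms to linear maps of the plane is also the strategy of [B], for a different surface. The fact that isomorphisms preserve the singular chain is used in [BD]. The norm argument in Lemma 3 is a variant of those in [MJ, Lemma 3.4] and [BD, Corollary 3.6]. For real polynomials, the congruence in Proposition 4 is the one found in [MJ, Theorem 3.1] and [BD, Proposition 3.9]. The substitutions in Lemma 2 are the classical Eichler transformations.

We use only textbook facts on blow-ups and surfaces, for which see [H].

## 2. Proof of Theorem A

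### The construction

Write $X=X_0$, $x=u+iv$ and $y=u-iv$, so that
$$X_{\mathbb C}=\{xy=tw^2\}.$$
The chart $w\ne0$ is the real affine plane $\mathbb A^2$, on which we set $w=1$ and have $t=u^2+v^2=xy$. It contains every real point of $X$. The chart $x\neq0$ is a complex affine plane with coordinates $t$ and $s=w/x$, on which $y/x=ts^2$. The chart $y\ne0$ is its conjugate.

So $X$ is smooth. The only singular fibre of $t:X\to\mathbb A^1$ is $t=0$. It consists of two conjugate lines meeting at its only real point, $o=(0,[0:0:1])$.

Fix $n\ge1$. Let $T=\operatorname{Spec}R$ be a real affine space, possibly a point, and let $P\in R_{\mathbb C}[t]$. A bar on a polynomial denotes conjugation of its coefficients. The linear form
$$\ell_P=w-Px-\bar Py$$
has real coefficients in the coordinates $u,v,w$. Define
$$\pi_P:Y_P\to T\times X\quad\text{to be the blow-up of the ideal sheaf}\quad\prod_{k=1}^n(\ell_P,t^k).$$
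Then $Y_P$ is a real quasi-projective variety, and it depends only on $P$ modulo $t^n$.

The form $\ell_P$ does not vanish on $T\times\{o\}$, so the centre $Z=\{t=\ell_P=0\}$ has no real point. Hence:

> **(R)** The set $(T\times\mathbb A^2)\setminus Z$ is a common open subset of $Y_P$ and $T\times\mathbb A^2$, and it contains all real points of both.

### The singular fibre

Let $T$ be a point, so that $P\in\mathbb C[t]$, and work over $\mathbb C$. Then $Z$ consists of the point $(t,s)=(0,P(0))$ of the chart $x\ne0$ and its conjugate. Local coordinates at the first point are $t$ and
$$z=\ell_P/x=s-P-\bar P\,ts^2 .$$

Blowing up a product of ideals amounts to blowing up the factors in turn. The blow-up of $(z,t)$ turns $(z,t^k)$ into $t\cdot(z/t,t^{k-1})$ in one chart and makes it principal in the other. By induction, $\pi_P$ consists of $n$ point blow-ups over each point of $Z$, the $k$-th being centred at $t=z/t^{k-1}=0$.

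The $k$-th exceptional curve $E_k$ is given by $t=0$ in the chart with coordinates $(t,z/t^k)$. Let $E_0$ be the strict transform of the line $t=y=0$. Then
$$\operatorname{ord}_{E_k}t=1,\qquad \operatorname{ord}_{E_k}(\ell_P/x)=k\qquad(0\le k\le n).\tag{1}$$
Thus $Y_P$ is smooth, and the only singular fibre of $t:Y_P\to\mathbb A^1$ is the reduced chain
$$\bar E_n-\cdots-\bar E_1-\bar E_0-E_0-E_1-\cdots-E_n.\tag{2}$$
The map $\pi_P$ contracts every component except the middle two. Each component has intersection number zero with the whole fibre, so all but the two ends are $(-2)$-curves.

**Lemma 1.** *The surface $Y_0$ is isomorphic to $\tilde X_n$.*

*Proof.* The map $X\dashrightarrow X_n$ given by $[u:v:w]\mapsto[t^nu:t^nv:w]$ is an isomorphism over $t\neq0$. Its base ideal $(w,t^n)$ becomes invertible on $Y_0$. It therefore lifts to a proper birational morphism $\rho:Y_0\to X_n$.

By (1), $\rho$ sends $E_k$ and $\bar E_k$ to $[0:0:1]$ for $k<n$. It does not contract $E_n$ or $\bar E_n$, because $z/t^n$ is non-constant on $E_n$. The surface $X_n$ is normal, being a hypersurface with an isolated singularity. Since the resolution $\rho$ contracts only $(-2)$-curves, it is the minimal one. ∎

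### Triviality over $\mathbb C$

**Lemma 2.** *Let $T$ and $P$ be arbitrary.*

*(i) There is an isomorphism $(T\times Y_0)_{\mathbb C}\cong(Y_P)_{\mathbb C}$ over $(T\times\mathbb A^1)_{\mathbb C}$.*

*(ii) For a morphism $\gamma:\mathbb A^1\to T$, the part of $Y_P$ over the graph $\{(\gamma(t),t)\}$ is the surface $Y_{P(\gamma(t),t)}$. In particular, the fibre of $Y_P$ over $a\in T(\mathbb R)$ is $Y_{P(a,t)}$.*

*Proof.* (i) For $p,q\in R_{\mathbb C}[t]$, consider
$$\begin{aligned}
\alpha_p(x,y,w)&=(x,\ y+2tpw+tp^2x,\ w+px),\\
\beta_q(x,y,w)&=(x+2tqw+tq^2y,\ y,\ w+qy).
\end{aligned}$$
These substitutions preserve $xy-tw^2$, and their inverses are $\alpha_{-p}$ and $\beta_{-q}$. We have
$$\ell_P\circ\alpha_p=\varepsilon w+(p-P-t\bar Pp^2)\,x-\bar Py,\qquad\text{where }\varepsilon=1-2t\bar Pp .$$

The map $p\mapsto P+t\bar Pp^2$ turns a congruence modulo $t^j$ into one modulo $t^{j+1}$. Iterating it $n$ times from $0$ therefore gives a polynomial $p$ with $p\equiv P+t\bar Pp^2\pmod{t^n}$. Since $\varepsilon$ is a unit modulo $t^n$, we can choose $q$ with $\varepsilon q\equiv\bar P\pmod{t^n}$. Then $\varphi=\alpha_p\circ\beta_q$ satisfies
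$$\ell_P\circ\varphi\equiv\varepsilon(w+qy)-\bar Py\equiv\varepsilon w\pmod{t^n}.\tag{3}$$
So $\varphi$ is an automorphism of $(T\times X)_{\mathbb C}$ that pulls $(\ell_P,t^k)$ back to $(w,t^k)$ for every $k\le n$. It lifts to the required isomorphism of blow-ups.

(ii) The part of $T\times X$ over the graph is a copy of $X$. Its strict transform is its blow-up along the restricted ideal [H, II.7.15], which is $Y_{P(\gamma(t),t)}$. By (i), its full scheme-theoretic preimage becomes isomorphic to $Y_0$ over $\mathbb C$. This preimage is therefore integral, so it equals the strict transform. ∎

### Rigidity over $\mathbb R$

On $X$ and on each surface $Y_P$, the morphism $t$ is proper with connected fibres, so the ring of regular functions is $\mathbb R[t]$. The only singular fibre is $t=0$. Hence every isomorphism $f$ between two of these surfaces satisfies
$$f^*t=ct\quad\text{for some }c\in\mathbb R^*.\tag{4}$$

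**Lemma 3.** *The real automorphisms of $X$ are the maps sending $(t,[x:y:w])$ to*
$$(|\lambda|^2t,[\lambda x:\bar\lambda y:w])\quad\text{or}\quad(|\lambda|^2t,[\bar\lambda y:\lambda x:w]),\qquad\lambda\in\mathbb C^*.$$

*Proof.* These maps are clearly real automorphisms. Conversely, let $g$ be a real automorphism. The curve $\{w=0\}$ is the union of two disjoint conjugate sections $C,\bar C$ of $t$. By (4), $g(C)$ is a section, and it is disjoint from its conjugate $g(\bar C)$.

In the coordinates $[u:v:w]$, write $g(C)$ as $t\mapsto[e(t)]$, where $e=(e_1,e_2,e_3)\in\mathbb C[t]^3$ vanishes nowhere. Pairing $e$ with $\bar e$ under the quadratic form $u^2+v^2-tw^2$ gives the polynomial
$$N=e_1\bar e_1+e_2\bar e_2-t\,e_3\bar e_3 .$$

Suppose $N(t_0)=0$ for some $t_0\in\mathbb C$. Then $e(t_0)$ and $\bar e(t_0)$ are independent, isotropic and orthogonal. So the conic over $t_0$ contains a line, and $t_0=0$. But then $|e_1(0)|^2+|e_2(0)|^2=0$, so both sections pass through $o$, a contradiction.

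Thus $N$ is constant. For real $t<0$ we have $N\ge|t|\,|e_3(t)|^2$, and letting $t\to-\infty$ gives $e_3=0$.

So $g$ preserves $\{w=0\}$ and restricts to an automorphism of $\mathbb A^2$. There (4) reads $g^*x\cdot g^*y=cxy$. By unique factorisation in $\mathbb C[x,y]$, the function $g^*x$ is a constant multiple of $x$ or of $y$. Since $g$ is real, $g^*y$ is its conjugate. ∎

**Proposition 4.** *For $P,Q\in\mathbb C[t]$, the real surfaces $Y_P$ and $Y_Q$ are isomorphic if and only if, for some $\lambda\in\mathbb C^*$,*
$$P(t)\equiv\lambda Q(|\lambda|^2t)\quad\text{or}\quad P(t)\equiv\lambda\bar Q(|\lambda|^2t)\pmod{t^n}.$$

*Proof.* An automorphism in Lemma 3 pulls $\ell_Q$ back to $\ell_{Q'}$, where $Q'=\lambda Q(|\lambda|^2t)$ or $Q'=\lambda\bar Q(|\lambda|^2t)$ respectively. It therefore lifts to an isomorphism $Y_{Q'}\to Y_Q$. This proves that the condition is sufficient.

Conversely, let $f:Y_P\to Y_Q$ be an isomorphism. By (4), it maps the chain (2) onto the corresponding chain, and hence the middle pair of curves onto the middle pair. So it matches the curves contracted by $\pi_P$ with those contracted by $\pi_Q$. As $X$ is normal, $f$ and $f^{-1}$ descend to mutually inverse real automorphisms of $X$.

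By Lemma 3, after replacing $Q$ by some $Q'$ as above, we may assume that $f$ lies over the identity of $X$. Then $f$ matches the two curves $E_n$, since they are the ends lying over the chart $x\ne0$. Put $D=Q-P$. By (1), the function
$$\ell_P/x-\ell_Q/x=D+\bar D\,ts^2$$
has order at least $n$ along $E_n$. If $D\neq0$, the second summand has larger order than the first, because $s$ is regular on the chart. So the order of the sum is the order of $D$ at $t=0$. Hence $t^n$ divides $D$. ∎

### Conclusion

Take $T=\mathbb A^{2n-3}$, with coordinates $a_1,\dots,a_{n-1},b_2,\dots,b_{n-1}$, and put
$$P=1+(a_1+i)\,t+\sum_{k=2}^{n-1}(a_k+ib_k)\,t^k.\tag{5}$$
If $m<2n-3$, replace $T$ by a coordinate subspace of dimension $m$. Let $\mathcal Y=Y_P$.

By Lemmas 1 and 2, $\mathcal Y\to T$ is a relative real form of $\tilde X_n$, and its real fibres are obtained by specialising (5). Suppose two of them are isomorphic, and apply Proposition 4. The constant terms force $\lambda=1$. The imaginary part of the coefficient of $t$ excludes the second congruence. So the parameters agree, which proves (a).

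Statement (b) is (R), applied to $P$ and to $0$. This proves Theorem A. ∎

## 3. Proof of Theorem B

For $d=2$, use the family just constructed with $n=m+1$. Its real fibres are birationally diffeomorphic to $\mathbb A^2$ by (R).

Let $d\ge3$. Take $n=2$ and $T=\mathbb A^m\times\mathbb A^{d-2}$, with coordinates $a=(a_0,\dots,a_{m-1})$ and $r=(r_1,\dots,r_{d-2})$. Put
$$F_a(r_1)=r_1^m+\sum_{j=0}^{m-1}a_jr_1^j,\qquad P=1+\bigl(r_1+iF_a(r_1)\bigr)t .$$
By Lemmas 1 and 2, $Y_P\to\mathbb A^m$ is a relative real form of $\mathbb A^{d-2}\times\tilde X_2$. By (R), its fibre $W_a$ over $a\in\mathbb R^m$ is birationally diffeomorphic to $\mathbb A^d$.

Lemma 2(i) also shows that the ring of regular functions on $W_a$ is $\mathbb R[r,t]$, and that the singular fibres of $W_a\to\mathbb A^{d-2}\times\mathbb A^1$ lie exactly over $t=0$. An isomorphism $W_a\to W_b$ therefore induces an automorphism of $\mathbb A^{d-2}\times\mathbb A^1$ that preserves the ideal $(t)$. This automorphism multiplies $t$ by a non-zero constant.

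So for each $r\in\mathbb R^{d-2}$, it maps the line $\{r\}\times\mathbb A^1$ onto the graph of some morphism $\gamma:\mathbb A^1\to\mathbb A^{d-2}$. By Lemma 2(ii),
$$Y_{P(a,r,t)}\cong Y_{P(b,\gamma(t),t)}.$$
Let $r_1'\in\mathbb R$ be the first coordinate of $\gamma(0)$. Then
$$P(b,\gamma(t),t)\equiv1+\bigl(r_1'+iF_b(r_1')\bigr)t\pmod{t^2}.$$
Proposition 4 gives $\lambda=1$, then $r_1'=r_1$ and $F_a(r_1)=\pm F_b(r_1)$. This holds for every real $r_1$, so $F_a^2=F_b^2$. Both polynomials are monic, hence $a=b$. ∎

## 4. The singular surfaces

Proposition 3.11 of [BD] also treats $X_n$ itself. Here that family is given by a single equation.

**Corollary C.** *Let $T$ and $P$ be as in (5). The real hypersurface*
$$\mathcal X=\{xy=t\,(Px+\bar Py+t^nw)^2\}\subset T\times\mathbb A^1\times\mathbb P^2$$
*is a relative real form of $X_n$ over $T$ with pairwise non-isomorphic real fibres. There is a birational map $\mathcal X\dashrightarrow T\times X_n$ over $T$ that extends to a homeomorphism of real loci.*

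*Proof.* The linear map
$$\mu_P(x,y,w)=(x,\ y,\ Px+\bar Py+t^nw)$$
pulls $xy-tw^2$ back to the equation of $\mathcal X$. Likewise $\mu_0$ pulls it back to the equation of $X_n$. As an endomorphism of $R_{\mathbb C}[t]^3$, the map $\mu_P$ is injective with image $\{\ell_P\equiv0\bmod t^n\}$. By (3), $\varphi$ maps the image of $\mu_0$ onto that of $\mu_P$. So $\mu_P^{-1}\varphi\mu_0$ lies in $\mathrm{GL}_3(R_{\mathbb C}[t])$, and it gives an isomorphism $(T\times X_n)_{\mathbb C}\cong\mathcal X_{\mathbb C}$.

The projective inverse of $\mu_P$ is $[t^nx:t^ny:\ell_P]$. It defines a real proper morphism $\rho_P:Y_P\to\mathcal X$. Our two complex trivialisations identify $\rho_P$ with $\mathrm{id}_T\times\rho$, as one sees over $t\neq0$. So the real fibres of $Y_P$ are the minimal resolutions of those of $\mathcal X$. By Theorem A(a), the latter are pairwise non-isomorphic.

Finally, $\rho_P$ is an isomorphism over $t\ne0$. Over each real point of $T\times\{0\}$, both $Y_P$ and $\mathcal X$ have exactly one real point. Thus $\rho_P$ induces a proper continuous bijection of real loci, which is a homeomorphism. The same holds for $\mathrm{id}_T\times\rho$. Composing these with the map in Theorem A(b) gives the last assertion. ∎
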